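\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mah}{Mah}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}

\title{Brown Measures and Determinants along Residual Chains of Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a finitely generated virtually free group. We construct a residual chain of normal subgroups of $G$ along which the eigenvalue measures of every square matrix over $\C[G]$, normal or not, converge to its Brown measure. Along the same chain the Fuglede--Kadison determinants of all matrices over $\Q[G]$ converge.
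\end{abstract}

\section{Introduction}

Fix a group $G$ and a residual chain, that is, a decreasing sequence of finite index normal subgroups $N_i$ with trivial intersection. Write $G_i=G/N_i$. A matrix $A\in\Mat_n(\C[G])$ acts by right multiplication on $\ell^2(G)^n$, where it has a Brown measure $\mu_A$ and a Fuglede--Kadison determinant $\det_G A$. It also defines an operator $A_i$ on $\C[G_i]^n$. Let $\mu_{A_i}$ be the counting measure of the eigenvalues of $A_i$, divided by $|G_i|$. There are three approximation questions.
\begin{itemize}
\item[(1)] Does $\mu_{A_i}$ converge weakly to $\mu_A$?
\item[(2)] Does $\mu_{A_i}(\{\lambda\})$ converge to $\mu_A(\{\lambda\})$ for every $\lambda\in\C$?
\item[(3)] If $A$ has rational coefficients, does $\det_{G_i}A$ converge to $\det_GA$?
\end{itemize}
The first two were studied by Boschheidgen \cite{Bos}. The third is L\"uck's determinant approximation problem \cite[Question 13.52]{Lu2}.

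For normal $A$, question (1) is settled by computing moments, and question (2) by the approximation theorems of L\"uck \cite{Lu1} and Jaikin-Zapirain \cite{Jai}. In general moments are not enough. A vanishing proportion of very small singular values of $A_i-\lambda$ can change the limit. Boschheidgen showed that (1) and (2) hold for finitely generated abelian groups and fail for congruence chains in the Heisenberg group. Kammeyer \cite{Kam} recently turned this example into a counterexample to (3).

Positive results are scarce. Question (3) has a positive answer for virtually cyclic groups (see \cite{Kam}) and for the subgroups $q\Z^d$ of $\Z^d$ \cite{Dim}. Over general groups it has been answered for special matrices, such as units of $\ell^1(G)$ or $C^*(G)$ \cite{DeS,KL} and Laplacians \cite{BL}. In random matrix theory, convergence to the Brown measure is known after adding Gaussian noise \cite{Sni}, and for polynomials in Ginibre or GUE matrices \cite{Han,CKMYZ}. Those arguments use the randomness of the entries and do not apply to regular representations of finite groups. To our knowledge, no non-amenable group was known to have even one residual chain for which (1) or (3) holds for all matrices.

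We construct such a chain in every finitely generated virtually free group. For a group $H$ put $\Phi_qH=H^q[H,H]$, and let $\Phi_q^j$ be the $j$-th iterate of this operation.

\begin{theorem}\label{main}
Let $G$ be a finitely generated group with a free normal subgroup $F$ of finite index. Let $q_1\mid q_2\mid\cdots$ be positive integers with $i!\mid q_i$, and put
\[
N_i=\Phi_{q_{i+1}}\Phi_{q_i}^{\,i}F .
\]
If the $q_i$ grow sufficiently fast, then the residual chain $(N_i)$ of $G$ has the following properties.
\begin{itemize}
\item[(a)] For every square matrix $A$ over $\C[G]$, $\mu_{A_i}\to\mu_A$ weakly.
\item[(b)] For every such $A$ and every $\lambda\in\C$, $\mu_{A_i}(\{\lambda\})\to\mu_A(\{\lambda\})$.
\item[(c)] For every matrix $A$ over $\Q[G]$, of any shape, $\det_{G_i}A\to\det_GA$.
\end{itemize}
\end{theorem}

The growth condition does not depend on $A$. For example, let $A$ be the sum of the $r\ge2$ free generators of $F$. Then (a) and \cite{HL} show that the spectra of the directed Cayley graphs of $F/N_i$ converge to the oriented Kesten--McKay law, which has density $r^2(r-1)/\pi(r^2-|z|^2)^2$ on the disc $|z|\le\sqrt r$.

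Theorem \ref{main} is deduced from a statement about infinite solvable quotients, which needs no growth condition. Here $\Delta$ is the version of the Fuglede--Kadison determinant that vanishes on non-injective operators.

\begin{theorem}\label{solv}
Let $F$ be a finitely generated free group and $A\in\Mat_n(\C[F])$. Let $q_j$ be any positive multiple of $j!$ and put $K_j=\Phi_{q_j}^jF$. Then
\[
\lim_{j\to\infty}\Delta_{F/[K_j,K_j]}(A)=\Delta_F(A).
\]
The same holds for the quotients of $F$ by the terms $F^{(j)}$ of its derived series.
\end{theorem}

The determinant over $F/[K,K]$ is an average over independent phases on the edges of the Cayley graph of $F/K$. The difficulty is to bound it from below. In Section \ref{covers} we show that a solvable covering which is trivial outside a sparse set of edges cannot lower this average by much. This allows us to replace the Cayley graph by a less symmetric graph of our own design. A theorem of Kielak then reduces the determinant to $\det(1-T)$ for a long product $T$ of transfer matrices. In Section \ref{transfer} we show that a bounded stretch of this product can imitate any block diagonal matrix. In Section \ref{cyclic} we use such a matrix to turn the singular values of $T$, which can be estimated from moments, into a lower bound for the determinant.

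The last step is in the spirit of \cite{DS}. It combines Gurvits's inequality \cite{Gur}, used much as in \cite{AO}, with translation invariance, which plays a similar role for perfect matchings in \cite{KRS}.

\section{Preliminaries}

Throughout, $F$ is a free group with a fixed basis of $r\geq1$ elements, and $\T$ is the unit circle. Tori carry their Haar probability measures. The letter $C$ denotes constants that may change from line to line.

\subsection{Determinants and Brown measure}

Let $A$ be a matrix with $n$ rows over $\C[\Gamma]$. Let $\nu_A$ be the spectral measure of $(AA^*)^{1/2}$, of total mass $n$. We put
\[
\log{\det}_\Gamma A=\int_{(0,\infty)}\log s\,d\nu_A,\qquad
\log\Delta_\Gamma(A)=\int_{[0,\infty)}\log s\,d\nu_A ,
\]
the second for square $A$ only. The function $\Delta$ is multiplicative, and on a block triangular matrix it is the product of its values on the diagonal blocks. The Brown measure \cite{Bro} is characterized by
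\[
\log\Delta(A-\lambda)=\int\log|\zeta-\lambda|\,d\mu_A(\zeta).
\]
If $H\le\Gamma$ has finite index, the operator $A$ is also given by a matrix $\res_HA$ over $\C[H]$. Passing to $\res_HA$ multiplies $\nu_A$, $\mu_A$ and $\log\Delta$ by the index.

\subsection{Graphs with phases}

We regard a finite right $F$-set $X$ as a graph, with an edge $e$ from $x$ to $xs$ for each basis element $s$. Phases $z\in\T^{E(X)}$ define a unitary representation $\varrho_z$ of $F$ on $\C^X$, in which $\varrho_z(s)$ has the entry $z_e$ in place $(x,xs)$. For a square matrix $A$ over $\C[F]$ put
\[
\LL(A;X)=\frac1{|X|}\int\log|\det\varrho_z(A)|\,dz .
\]
If $K\le F$ has finite index, we call $K\backslash F$ the graph of $K$ and write $\LL(A;K)$. In that case $\varrho_z\cong\Ind_K^F\chi$, where $\chi$ is a Haar distributed character of $K$. So $\LL(A;K)$ does not depend on the basis, and
\begin{equation}\label{restrict}
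\LL(\res_HA;K)=|F:H|\,\LL(A;K)\qquad(K\le H\le F).
\end{equation}
If $K$ is normal, then $\LL(A;K)=\log\Delta_{F/[K,K]}(A)$.

\begin{lemma}\label{moments}
Let $X$ have girth at least $g$, let $z$ be arbitrary, and let $s_1,s_2,\dots$ be the eigenvalues of $\varrho_z(AA^*)^{1/2}$. For every Lipschitz function $f$,
\[
\Big|\frac1{|X|}\sum_lf(s_l)-\int f\,d\nu_A\Big|\le C_A\frac{\operatorname{Lip}(f)}g .
\]
\end{lemma}

\begin{proof}
The two terms agree for even polynomials of degree at most $g/C_A$. Both measures are supported in an interval depending only on $A$. Apply Jackson's approximation theorem to $s\mapsto f(|s|)$.
\end{proof}

Taking $f(s)=\log\max(s,\delta)$ and letting $\delta\to0$, we obtain
\begin{equation}\label{upper}
\limsup\LL(A;X)\le\log\Delta_F(A)\quad\text{as the girth tends to infinity.}
\end{equation}
If $A$ is invertible over $\C[F]$, the $s_l$ stay away from zero and $\LL(A;X)\to\log\Delta_F(A)$.

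\begin{lemma}\label{verbal}
Let $H\le F$ have finite index.
\begin{itemize}
\item[(a)] If $H'$ is a free factor of $H$, then $H'\cap\Phi_q^jH=\Phi_q^jH'$.
\item[(b)] If $q$ is even, the graph of $\Phi_q^jH$ has girth at least $2^j$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply a retraction $H\to H'$. For (b), a cyclically reduced closed path in the graph of $\Phi_qH$ projects to one in the graph of $H$ that uses every edge an even number of times. The image contains a cycle, so the girth at least doubles.
\end{proof}

\subsection{Matrices over free group algebras}

We use the following facts from \cite{Coh,Lin}. Over the group algebra of any free group, submodules of free modules are free. This algebra embeds in a division ring over which the rank of a matrix $A$ equals its von Neumann rank. It also equals the least $d$ such that $A=PQ$ where $P$ has $d$ columns. An $n\times n$ matrix of rank $n$ is called \emph{full}.

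Let $\psi\colon H\to\Z$ be an epimorphism and $\psi(t)=1$. The two Novikov rings of $\psi$ consist of the series $\sum_k r_kt^k$ with $r_k\in\C[\ker\psi]$ and with $k$ bounded below, respectively above. We call a square matrix over $\C[H]$ \emph{$\psi$-invertible} if it is invertible over both. This property survives restriction to a finite index subgroup, with $\psi$ rescaled.

\begin{theorem}[Kielak {\cite[Theorem 5.2]{Kie}}; for arbitrary fields \cite{Fis}]\label{kielak}
Let $A$ be a full matrix over $\C[F]$. There are $i\ge0$ and an epimorphism $\psi$ from $H=\Phi_2^iF$ to $\Z$ such that $\res_HA$ is $\psi$-invertible.
\end{theorem}

This is the cited theorem for the two-term chain complex given by $A$. It is stated there for some finite index subgroup of an RFRS group. The subgroup constructed in the proof is a term of the chosen RFRS chain, and $(\Phi_2^iF)_i$ is such a chain. The characters obtained form a non-empty open set symmetric under $\psi\mapsto-\psi$, so one of them is rational.

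\subsection{Mahler measure}

For a Laurent polynomial $P$ in $E$ variables put $\Mah(P)=\int_{\T^E}\log|P|$. In the next two lemmas all exponents of all variables lie in $[-n,n]$, and the constants depend only on $n$.

\begin{lemma}\label{mahler}
Let $P\ne0$.
\begin{itemize}
\item[(a)] $\log|P(z)|\le\Mah(P)+CE$ for all $z\in\T^E$.
\item[(b)] There is $\theta_0>0$ such that $\int|P|^\theta\le\exp(\theta\Mah(P)+C\theta^2E)$ for $|\theta|\le\theta_0$. The variance of $\log|P|$ is at most $CE$.
\end{itemize}
\end{lemma}

\begin{proof}
For $E=1$, the function $Y=\log|P|-\Mah(P)$ is a sum of at most $2n$ terms $\log|1-\beta z^{\pm1}|$ with $|\beta|\le1$. So $Y\le2n\log2$, and $\int e^{|Y|/4n}\le C$ by H\"older's inequality. As $Y$ has mean zero, both claims follow. For general $E$, (a) follows one variable at a time. For (b), reveal the variables one at a time. Each martingale difference of $\log|P|$ is an average of functions $Y$ as above, so by Jensen's inequality it satisfies the same bounds conditionally on the past.
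\end{proof}

The next lemma says that a typical point is good for a whole linear space of polynomials at once.

\begin{lemma}\label{typical}
Let $\mathcal P$ be a linear space of Laurent polynomials of dimension at most $D$. There is a subset of $\T^E$ of measure at least $1/2$ on which
\[
\log|P(z)|\le\Mah(P)+C\big(\sqrt{E\log2D}+\log2D\big)\quad\text{for all }P\in\mathcal P.
\]
\end{lemma}

\begin{proof}
By homogeneity it suffices to treat the set of $P\in\mathcal P$ with $\Mah(P)=0$. This set spans $\mathcal P$ and is bounded by Lemma \ref{mahler}(a). Choose in it a basis $(P_a)$ whose determinant has modulus at least half the supremum. By Cramer's rule each $P$ in the set has coordinates of modulus at most $2$, so $|P|\le2D\max_a|P_a|$. Now use Markov's inequality and Lemma \ref{mahler}(b), with $\theta=\min(\theta_0,\sqrt{\log(2D)/E})$. Each $\log|P_a|$ exceeds $C(\sqrt{E\log2D}+\log2D)$ with probability at most $1/2D$.
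\end{proof}

\section{Changing the covering}\label{covers}

In this section $A$ is a square matrix over $\C[F]$, and constants depend only on $A$ and $r$.

\begin{proposition}\label{cover}
Let $X'\to X$ be a regular covering of finite connected graphs whose deck group $J$ is solvable of derived length at most $l$. Let $S$ be a set of $\eta|X|$ edges of $X$, and suppose that closed paths avoiding $S$ lift to closed paths. Then
\[
\LL(A;X')\ge\LL(A;X)-C(\sqrt\eta+l\eta).
\]
\end{proposition}

\begin{proof}
By Higman's linearization trick, adding an identity block and performing elementary operations turns $A$ into a matrix $A_0+\sum_s(A_ss+A_s's^{-1})$, of size $n$ say. This does not change any $\det\varrho_z(A)$, so we assume $A$ has this form. Then each phase occurs in each minor of $\varrho_z(A)$ with exponents in $[-n,n]$. We may also assume that $S\neq\emptyset$ and $\LL(A;X)>-\infty$.

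Let $S'$ be the preimage of $S$. Then $X'-S'=J\times(X-S)$. Write $z_g$ for the phases on the copy of $X-S$ indexed by $g\in J$, and $w'$ for those on $S'$. Write $z$ and $w$ for the phases on $X-S$ and $S$. Let $P'((z_g),w')$ and $P(z,w)$ be the two determinants.

\emph{Step 1: making the copies identical.} Let $M(z)$ be the matrix of $A$ on $X$ with the terms coming from $S$ omitted. Let $\mathcal P$ be spanned by the minors of $M(z)$ in which only rows and columns at endpoints of $S$ are deleted. Then $\dim\mathcal P\le2^{4n|S|}$. The matrix of $A$ on $X'$ is $\bigoplus_gM(z_g)$ plus a matrix that depends only on $w'$ and is supported on the rows and columns at endpoints of $S'$. By Laplace expansion, $P'$ belongs to $\mathcal P$ as a function of any single $z_g$.

Choose $z^0$ in the set given by Lemma \ref{typical} for $\mathcal P$. By Lemma \ref{mahler}(b) and Chebyshev's inequality we can also require
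\[
\Mah(P(z^0,\cdot))\ge\Mah(P)-C\sqrt{|X|}.
\]
Replacing the $z_g$ by $z^0$ one after another gives
\[
\Mah(P')\ge\Mah(P'(z^0,\dots,z^0,\cdot))-C|J|\sqrt{|X||S|}.
\]

\emph{Step 2: removing the covering.} Keep all phases outside the preimages of $S$ pulled back from $z^0$. Factor $X'\to X$ into at most $l$ regular coverings with abelian deck groups. Consider one of them, $\bar X'\to\bar X$ with group $\bar J$. Let $f'$ and $f$ be the determinants, as functions of the phases over $S$. The covering is described by a cocycle supported over $S$. So if $w'$ is pulled back from $w$, Fourier decomposition gives
\[
f'(w')=\prod_\chi f(c_\chi w),
\]
where $\chi$ runs over the characters of $\bar J$ and the $c_\chi$ are fixed phases. Lemma \ref{mahler}(a) and integration over $w$ give $\Mah(f')\ge|\bar J|\Mah(f)-C\eta|\bar X'|$. So each of these coverings costs at most $C\eta$ per vertex. Together with Step 1 this proves the claim.
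\end{proof}

In the following application the loss does not depend on $j$.

\begin{corollary}\label{torus}
Let $K\le F$ have finite index. Let $\psi_1,\dots,\psi_b$ be a basis of $\operatorname{Hom}(K,\Z)$, represented by integral cochains on the graph of $K$. Let $m_1,\dots,m_b$ divide $q$, and put
\[
K'=\bigcap_a\psi_a^{-1}(m_a\Z),\qquad\eta=\frac1{|F:K|}\sum_a\frac{\|\psi_a\|_1}{m_a}.
\]
Then $\LL(A;\Phi_q^{j+1}K)\ge\LL(A;\Phi_q^jK')-C\sqrt\eta$ for all $j\geq0$.
\end{corollary}

\begin{proof}
The vertices of the graph $Y$ of $K'$ are pairs $(v,x)$, where $v$ is a vertex of the graph of $K$ and $x$ is an integer point of $\prod_a[0,m_a)$. An edge $e$ adds $(\psi_a(e))_a$ to $x$ modulo the $m_a$. Let $S$ consist of the edges for which a reduction takes place. Then $|S|\le\min(\eta,r)|Y|$. The fundamental group $K''$ of a component of $Y-S$ is a free factor of $K'$, and it lies in $[K,K]$.

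From $\Phi_qK'\le\Phi_qK\le K'$ we get
\[
\Phi_q^{j+1}K'\le\Phi_q^{j+1}K\le\Phi_q^jK'.
\]
So the graph of $\Phi_q^{j+1}K$ is a regular \emph{abelian} covering of the graph of $\Phi_q^jK'$. A closed path in the latter that avoids the preimage of $S$ represents, up to conjugacy in $K'$, an element of
\[
K''\cap\Phi_q^jK'=\Phi_q^jK''\le\Phi_q^{j+1}K
\]
for some $K''$ as above. So it lifts to closed paths, and Proposition \ref{cover} applies with $l=1$.
\end{proof}

\section{Transfer matrices}\label{transfer}

In this section and the next, $H$ is a finitely generated free group and $\psi\colon H\to\Z$ is an epimorphism. Put $H_m=\psi^{-1}(m\Z)$ and $H_\infty=\ker\psi$. Graphs refer to a basis $t,a_1,a_2,\dots$ of $H$ with $\psi(t)=1$ and $\psi(a_i)=0$. The group $H_\infty$ is free on the elements $a_{i,s}=t^sa_it^{-s}$, $s\in\Z$. We write $\sigma(x)=txt^{-1}$. Two square matrices are \emph{equivalent} if, after adding identity blocks, they differ by invertible factors on both sides.

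\subsection{A normal form}

The first lemma is a version of Ranicki's finite domination criterion \cite{Ran}.

\begin{lemma}\label{fibre}
A $\psi$-invertible matrix $A$ is equivalent to $1-Bt$ for some $\rho\ge0$ and $B\in\GL_\rho(\C[H_\infty])$. Moreover $\Delta_H(A)>0$.
\end{lemma}

\begin{proof}
Put $R=\C[H_\infty]$ and $\mathcal M=\C[H]^n/\C[H]^nA$. Truncating the two inverses $A_\pm^{-1}$ gives matrices $Q_\pm$ over $\C[H]$ with $Q_\pm A=1-P_\pm$ and $AQ_\pm=1-P'_\pm$. Here $P_\pm$ and $P'_\pm$ are supported where $1\le\pm\psi\le D$, for some $D$. The first pair of identities shows that $\mathcal M$ is generated over $R$ by the vectors of degrees $0,\dots,D$, so it is finitely generated.

The map $v\mapsto x=v(A_+^{-1}-A_-^{-1})$, with values in two-sided series, has kernel $\C[H]^nA$. Since $xA=0$, we have $x=xP'_\pm$, so $x$ is determined by $D$ consecutive coefficients. Thus $\mathcal M$ embeds in a free $R$-module, and it is free of some finite rank $\rho$.

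The element $t$ acts on $\mathcal M$ by a semilinear bijection, whose matrix we call $B^{-1}$. Then $\mathcal M$ is also the cokernel of the injective matrix $t-B^{-1}=-B^{-1}(1-Bt)$. Injective square matrices with isomorphic cokernels are equivalent, by Schanuel's argument \cite[Section 0.5]{Coh}.

Finally, twisting by the characters of $H/H_\infty$ shows that $\mu_{Bt}$ is rotation invariant. Hence $\log\Delta(1-Bt)=\int\log^+|\zeta|\,d\mu_{Bt}\ge0$.
\end{proof}

Let $\varepsilon$ be the retraction of $H_\infty$ that kills the $a_{i,s}$ with $s\ge0$. Call $B=\sum_uB_uu\in\GL_\rho(\C[H_\infty])$ \emph{normalized} if, for some $k$, it involves only the $a_{i,s}$ with $-k\le s\le0$, and $\varepsilon(B)$ is a constant matrix $B_\circ$. Call $B$ \emph{primitive} if it is normalized and the matrices
\begin{equation}\label{gens}
B_\circ^{\,s}B_uB_\circ^{-s-1}\qquad(s\in\Z,\ u\in H_\infty)
\end{equation}
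generate the algebra $\Mat_\rho(\C)$. Since $\C[H_\infty]$ embeds in a division ring, an invertible block triangular matrix over it has invertible diagonal blocks and a block triangular inverse.

\begin{lemma}\label{normal}
\begin{itemize}
\item[(a)] Every $1-Bt$ with $B\in\GL_\rho(\C[H_\infty])$ is equivalent to one with $B$ normalized and of the same size.
\item[(b)] Let $B$ be normalized but not primitive. Then for some $n$ the matrix $\res_{H_n}(1-Bt)$ is equivalent to a block triangular matrix with diagonal blocks $1-B't^n$ and $1-B''t^n$, where $B'$ and $B''$ are invertible over $\C[H_\infty]$ and of size less than $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) After conjugating by a power of $t$, we may assume that $B$ involves only the $a_{i,s}$ with $0\le s\le k$. Put
\[
U=\varepsilon\big(\sigma^{-k}(B)\cdots\sigma^{-1}(B)\big),\qquad\tilde B=U^{-1}\sigma^{-k}(B)\sigma(U).
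\]
Then $1-\tilde Bt$ is conjugate to $1-Bt$. The matrix $\tilde B$ involves only $-k\le s\le0$, and $\varepsilon(\tilde B)=U^{-1}U\varepsilon(B)$ is constant.

(b) By Burnside's theorem the matrices \eqref{gens} have a common proper non-zero invariant subspace. The invariant subspaces of that dimension form a projective variety on which $B_\circ$ acts. For suitable $n$ the Zariski closure of $\langle B_\circ^n\rangle$ is connected, and by Borel's fixed point theorem it fixes one of them. The coefficients of $(Bt)^n=B\sigma(B)\cdots\sigma^{n-1}(B)t^n$ preserve this subspace. Elementary operations show that $\res_{H_n}(1-Bt)$ is equivalent to $1-(Bt)^n$.
\end{proof}

\subsection{Controlling a bounded number of steps}

Let $B$ be normalized. The graph of $H_\infty$ is a line, and the graph of $H_m$ is a cycle. At each position $s$ they have loops labelled $a_i$ and an outgoing $t$-edge. Assign invertible matrices on $\C^\Omega$ to the edges, where $\Omega$ is a finite set. Then $Bt$ acts through matrices $T_s$ on $\C^\rho\otimes\C^\Omega$, leading from position $s$ to position $s+1$. We call them \emph{steps}. The step $T_s$ depends only on the edges at positions $s-k,\dots,s$. If the loops at position $s$ carry the identity, then $T_s$ is $B_\circ$ tensored with the matrix of the $t$-edge.

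Let $\mathcal W$ be a permutation group on $\Omega$. A \emph{pattern} of length $\ell>k$ assigns elements of $\mathcal W$ to some edges at the positions $0,\dots,\ell-k-1$. These edges are called \emph{active}, and all other edges carry the identity. Multiply the permutation matrix on each active edge by an invertible diagonal matrix. Let $c$ be the list of all diagonal entries, and put
\[
\Pi(c)=T_0\cdots T_{\ell-1}.
\]
Since the last $k$ positions are inactive, concatenating patterns multiplies these matrices.

\begin{proposition}\label{control}
Let $B$ be primitive. There are a set $\Omega$, a group $\mathcal W$ with $\Phi_6^j\mathcal W=1$ for large $j$, and a pattern whose first $k$ positions are inactive, such that the Zariski closure of the set of all $\Pi(c)$ contains the block diagonal group $\GL_\rho(\C)^\Omega$.
\end{proposition}

\begin{proof}
Prefixing $k$ inactive positions multiplies $\Pi(c)$ by $B_\circ^k\otimes1$, so we may ignore the condition on them. If $\rho=1$, take $|\Omega|=1$ and one active $t$-edge. So let $\rho\ge2$.

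Write $B^{-1}=\sum_vB'_vv$. Choose a homomorphism $\theta$ from $H_\infty$ to a group $Q$ of order $3^h$, $h\ge1$, that is injective on $\supp B\cup(\supp B^{-1})^{-1}$. Let $\Omega=\{1,2,3\}^{2h}$. Let $\mathcal W$ be the automorphism group of the rooted ternary tree with these leaves, an iterated wreath product of copies of $S_3$. Using a chain of subgroups of successive index $3$, we identify $Q$ with $\{1,2,3\}^h$ so that its regular action is by tree automorphisms.

Let $\mathcal Z$ be the Zariski closure in $\GL(\C^\rho\otimes\C^\Omega)$ of the semigroup of all $\Pi(c)$, for all patterns. It is a group. Patterns with at most one active $t$-edge and no active loops show that it contains $B_\circ\otimes1$, and $1\otimes\pi$ for every monomial matrix $\pi$ over $\mathcal W$. It also contains $B(\vartheta)=\sum_uB_u\otimes\vartheta(u)$ for every homomorphism $\vartheta\colon H_\infty\to\mathcal W$. To see this, put $\vartheta(a_{i,s-k})$ on the loops at positions $s=0,\dots,k$, and compare with the pattern in which position $k$ is inactive. The two products differ in a single step, which is $B(\vartheta)$ in one and $B_\circ\otimes1$ in the other.

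Let $\mathfrak g$ be the Lie algebra generated by the $\mathcal Z$-conjugates of the idempotents $1\otimes E_{xx}$, $x\in\Omega$. As it contains these idempotents, it is the sum of its block diagonal part and of spaces $\mathfrak g_{xy}\otimes E_{xy}$ with $x\ne y$. By $\mathcal W$-invariance, $\mathfrak g_{xy}=\mathcal B_i$ depends only on the first place $i$ at which $x$ and $y$ differ. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] A subspace of $\Mat_\rho(\C)$ that is stable under all maps $a\mapsto B_uaB_\circ^{-1}$ and $a\mapsto B_\circ aB'_v$ is zero or everything.
\end{itemize}
Indeed, summing over $u$ shows that it is stable under conjugation by $B_\circ$. So it is stable under left multiplication by the matrices \eqref{gens}, and under right multiplication by the coefficients of the matrices $(B_\circ^sBB_\circ^{-s-1})^{-1}$. These coefficients also generate $\Mat_\rho(\C)$, since a subspace invariant under them is invariant under \eqref{gens}. So the subspace is a two-sided ideal.

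\emph{Step 1: $\mathcal B_i\ne0$ for some $i\le h$.} Suppose not, and let $\mathfrak A$ be the associative algebra generated by $\mathfrak g$. Its $(x,y)$-block vanishes whenever $x$ and $y$ differ within the first $h$ letters. The space $\mathcal E=\{a:a\otimes E_{xx}\in\mathfrak A\}$ does not depend on $x$ and contains $1$. Let $\vartheta$ act through $\theta$ on the first $h$ letters. For $a\in\mathcal E$,
\[
B(\vartheta)(a\otimes E_{xx})B(\vartheta)^{-1}=\sum_{u,v}B_uaB'_v\otimes E_{xu^{-1},\,xv}\in\mathfrak A .
\]
The terms lie in distinct blocks, so each belongs to $\mathfrak A$. Hence $B_uaB'_v$ is zero if $uv\ne1$ and lies in $\mathcal E$ if $uv=1$. Summing over $u$ or $v$ and using $(*)$ gives $\mathcal E=\Mat_\rho(\C)$. Then $uv=1$ for all $u\in\supp B$ and $v\in\supp B^{-1}$. So $B=B_\circ u$, which contradicts primitivity as $\rho\geq2$.

\emph{Step 2: the structure of $\mathfrak g$.} Let $i\le h$ be minimal with $\mathcal B_i\ne0$, and let $x,y$ first differ at place $i$. Let $\vartheta$ act through $\theta$ on the letters $i+1,\dots,i+h$ of the words that share their first $i$ letters with $x$, and let it fix all other words. For $a\in\mathcal B_i$,
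\[
B(\vartheta)(a\otimes E_{xy})B(\vartheta)^{-1}=\sum_uB_uaB_\circ^{-1}\otimes E_{xu^{-1},\,y}.
\]
So $B_uaB_\circ^{-1}\in\mathcal B_i$. Letting $\vartheta$ move $y$ instead gives $B_\circ aB'_v\in\mathcal B_i$. By $(*)$, $\mathcal B_i=\Mat_\rho(\C)$.

Partition $\Omega$ into classes $\Omega_\kappa$ according to the first $i-1$ letters, and put $W_\kappa=\C^\rho\otimes\C^{\Omega_\kappa}$. The spaces $\mathcal B_i\otimes E_{xy}$ generate $\bigoplus_\kappa\mathfrak{sl}(W_\kappa)$ as a Lie algebra. Adding the idempotents and using the minimality of $i$, we get $\mathfrak g=\bigoplus_\kappa\mathfrak{gl}(W_\kappa)$. Put $\mathcal G=\prod_\kappa\GL(W_\kappa)$.

\emph{Step 3: a single pattern suffices.} For each pattern the closure of the set of its matrices is an irreducible variety. Choose a pattern for which this variety $Z$ has maximal dimension. If $g$ is a matrix of any other pattern, then $Zg$ is contained in the variety of the concatenation, and equals it by maximality. So $Zg$ depends only on the pattern of $g$.

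Apply this to $g=y(B_\circ^{k+1}\otimes D)$, where $y$ is a matrix of some pattern and $D$ varies over the invertible diagonal matrices. We get $Zy(1\otimes D)y^{-1}=Z$, and this extends to all $y\in\mathcal Z$. So the Lie algebra of the stabilizer of $Z$ contains $\mathfrak g$, and $z\mathcal G\subseteq Z$ for each matrix $z$ of the chosen pattern. Since $z$ normalizes $\mathfrak g$, it permutes the $W_\kappa$, and $z^n\in\mathcal G$ for some $n\ge1$. The variety of the $n$-fold concatenation contains $(z\mathcal G)^n=\mathcal G\supseteq\GL_\rho(\C)^\Omega$.
\end{proof}

\section{Coverings with a long cyclic direction}\label{cyclic}

\subsection{From minors to determinants}

For a matrix $T$ we write $T_{I,I'}$ for the submatrix with rows $I$ and columns $I'$.

\begin{lemma}\label{gurvits}
Let $L$ be a finite group and let $T$ be a complex matrix with rows and columns indexed by $L\times\{1,\dots,\rho\}$. Let $U(\rho)^L$ be the group of block diagonal unitary matrices. For all index sets $I,I'$ of equal size,
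\[
\max_{g\in U(\rho)^L}\log|\det(1-Tg)|\ge\frac1{|L|}\sum_{h\in L}\log|\det T_{hI,hI'}|-\rho|L| .
\]
\end{lemma}

\begin{proof}
Put $N=\rho|L|$. Let $I_y$ denote the part of $I$ over $y\in L$. Let $\Sigma$ be the sum of $|\det T_{I,I'}|^2$ over all pairs with $|I_y|=|I'_y|$ for every $y$. We have
\[
\det(1-Tg)=\sum_{I,I'}(-1)^{|I|}\det T_{I,I'}\det g_{I',I}.
\]
Schur orthogonality for the exterior powers of $\C^\rho$ shows that the mean of $|\det(1-Tg)|^2$ is at least $2^{-N}\Sigma$.

Let $D$ be the diagonal matrix equal to $u_y$ on the block $y$. By Cauchy--Binet,
\[
p(u):=\det(D+T^*DT)=\sum_{I,I'}|\det T_{I,I'}|^2\prod_yu_y^{\rho+|I_y|-|I'_y|}.
\]
So $\Sigma$ is the coefficient of $\prod_yu_y^\rho$. The polynomial $p$ has no zeros with all $\operatorname{Re}u_y>0$.

Gurvits's inequality \cite{Gur} concerns a form $f$ of degree $N$ in $N$ variables with non-negative coefficients and no zeros with all real parts positive. It says that the coefficient of $v_1\cdots v_N$ is at least $e^{-N}\inf_{v>0}f(v)/(v_1\cdots v_N)$. Apply it after substituting $u_y=v_{y,1}+\dots+v_{y,\rho}$. The arithmetic-geometric mean inequality and $\rho!\le\rho^\rho$ give
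\[
\Sigma\ge e^{-N}\inf_{u>0}\frac{p(u)}{\prod_yu_y^\rho}.
\]
Finally, $p(u)$ is at least the geometric mean of its terms indexed by $(hI,hI')$, $h\in L$. In that mean every $u_y$ has exponent exactly $\rho$. As $2e<e^2$, the claim follows.
\end{proof}

\subsection{Singular values of the product}

Fix a normalized $B$ and put $A=1-Bt$. From now on constants may depend on $H$ and $B$, but not on $c$, $j$ or $q$. On a covering of the graph of $H_m$, the matrix $\varrho_z(A)$ is block cyclic, and
\begin{equation}\label{monodromy}
\det\varrho_z(A)=\det(1-T_0\cdots T_{m-1}).
\end{equation}
For unit phases all steps and their inverses have norm at most $C$.

\begin{lemma}\label{singular}
Fix $c\in\mathbb N$. Let $m=cj$, let $q$ be even, and let $X'$ be the graph of $\Phi_q^jH_m$. Put $T'=T_0\cdots T_{m-1}$. As $j\to\infty$, uniformly in $q$ and in the phases,
\[
\frac1{2|X'|}\log\det(1+T'^*T')\ge\log\Delta_H(A)-o(1).
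\]
\end{lemma}

\begin{proof}
Let $M=\varrho_z(A)$, of size $N=\rho|X'|$. Let $\kappa$ be the number of its singular values not exceeding $\delta=2^{-j/2}$. The girth of $X'$ is at least $2^j$. Lemma \ref{moments}, applied to $\log\max(s,\delta)$ and to a cutoff function, gives
\[
\frac1{|X'|}\log\|{\textstyle\bigwedge^{N-\kappa}}M\|\ge\log\Delta_H(A)-C\delta,\qquad
\frac\kappa{|X'|}\le\nu_A([0,2\delta])+C\delta .
\]
Since $\Delta_H(A)>0$, we have $\nu_A([0,2\delta])=o(1/|\log\delta|)=o(1/j)$. Hence $m\kappa=o(|X'|)$.

Eliminating the positions $1,\dots,m-1$ gives $M=U((1-T')\oplus1)V$, where $\det U=\det V=1$ and $\|U^{-1}\|,\|V^{-1}\|\le C^m$. Thus $\|\bigwedge^{N-\kappa}U\|=\|\bigwedge^\kappa U^{-1}\|\le C^{m\kappa}$, and likewise for $V$. The singular values satisfy $s_l(1-T')\le1+s_l(T')$. Therefore
\[
\|{\textstyle\bigwedge^{N-\kappa}}M\|\le C^{2m\kappa}\,2^{N/m}\det(1+T'^*T')^{1/2}.
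\]
Combining the two estimates proves the lemma.
\end{proof}

\subsection{The lower bound}

For a $\psi$-invertible matrix $A$ and $c\in\mathbb N$ define
\[
d_c(A)=\limsup_{j\to\infty}\ \sup_{q\in6\mathbb N}\big(\log\Delta_H(A)-\LL(A;\Phi_q^jH_{cj})\big).
\]

\begin{proposition}\label{primitive}
If $B$ is primitive, then $d_c(1-Bt)\le C/c$.
\end{proposition}

\begin{proof}
Put $A=1-Bt$ and $m=cj$. Take $\Omega$, $\mathcal W$ and a pattern of length $\ell$ from Proposition \ref{control}. On the graph of $H_m$, call the positions $0,\dots,m-\ell-1$ and their edges the \emph{bulk}. Place the pattern on the remaining $\ell$ positions, whose edges we call \emph{control edges}. Let $H'$ be the free factor of $H_m$ generated by the $a_{i,s}$ with $s$ in the bulk, and put $L=H'/\Phi_q^jH'$.

\emph{Step 1: a simpler graph.} Let $X$ be the covering of the graph of $H_m$ with fibre $L\times\Omega$ defined as follows. Bulk loops act on $L$ by right multiplication, bulk $t$-edges act trivially, and control edges act on $\Omega$ as the pattern prescribes.

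For large $j$ we have $\Phi_q^j(L\times\mathcal W)=1$. So the graph $X'$ of $\Phi_q^jH_m$ is a regular covering of each component of $X$, with a deck group of derived length at most $j$. A closed path in $X$ without control edges represents an element of $\Phi_q^jH'$, so it lifts to closed paths. There are at most $C/m$ control edges per vertex. Proposition \ref{cover}, applied over $H$ to each component, gives
\begin{equation}\label{s1}
\LL(A;X')\ge\LL(A;X)-C\big(m^{-1/2}+1/c\big).
\end{equation}

\emph{Step 2: using the control edges.} Set the phases over inactive control edges equal to $1$. The product of the bulk steps then depends only on the bulk phases. It equals $\bigoplus_{\omega\in\Omega}T^\omega$, where the $T^\omega$ are independent copies of a random matrix $T$ indexed by $L\times\{1,\dots,\rho\}$. The law of $T$ is invariant under left translation by $L$. The product of the remaining steps is $\bigoplus_{y\in L}\Pi(c_y)$, with separate parameters $c_y$. By \eqref{monodromy} the determinant is
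\[
\det\Big(1-\bigoplus_\omega T^\omega\cdot\bigoplus_y\Pi(c_y)\Big).
\]

Let $f$ be a polynomial of degree at most $\rho|\Omega|$ in the entries of a matrix. If $f(\Pi(c_y))=0$ for all unit parameters $c_y$, then $f$ vanishes on $U(\rho)^\Omega$ by Proposition \ref{control}. Comparing two seminorms on a finite dimensional space, we get
\[
\max_{U(\rho)^\Omega}|f|\le C\max_{c_y}|f(\Pi(c_y))|,
\]
where the last maximum is over unit parameters. Apply this for each $y\in L$ in turn. The maximum of the modulus of our determinant over the control phases is then at least
\[
C^{-|L|}\prod_\omega\ \max_{g\in U(\rho)^L}|\det(1-T^\omega g)| .
\]
There are at most $C|L|$ control phases. By Lemma \ref{mahler}(a), replacing the maximum by the logarithmic mean over them costs another factor $C^{-|L|}$. Now apply Lemma \ref{gurvits} and integrate over the bulk phases. By translation invariance we obtain, for all $I,I'$,
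\begin{equation}\label{s2}
\LL(A;X)\ge\frac{\Mah(\det T_{I,I'})}{m|L|}-\frac Cm .
\end{equation}

\emph{Step 3: finding a large minor.} The minors of $T$ span a space of dimension at most $4^{\rho|L|}$, and they involve at most $Cm|L|$ variables. Their exponents are bounded by $C$. This follows from Cauchy--Binet, because each phase occurs in boundedly many entries of boundedly many steps, with bounded exponents. Lemma \ref{typical} provides phases $z^0$ such that, with $T^0=T(z^0)$,
\begin{equation}\label{s3}
\begin{aligned}
\max_{I,I'}\Mah(\det T_{I,I'})&\ge\max_{I,I'}\log|\det T^0_{I,I'}|-C\sqrt m\,|L|\\
&\ge\tfrac12\log\det(1+T^{0*}T^0)-C\sqrt m\,|L| .
\end{aligned}
\end{equation}

By Lemma \ref{verbal}(a), the bulk of $X'$ is a disjoint union of copies of the bulk graph with fibre $L$. Put the phases $z^0$ on each copy, and any phases on the control edges. Remove the first $k$ and the last $\ell$ steps from the product $T'$ of Lemma \ref{singular}. What remains is a direct sum of $|X'|/(m|L|)$ copies of $T^0$ with its first $k$ steps removed. All removed steps and their inverses are bounded, so
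\[
\frac1{m|L|}\log\det(1+T^{0*}T^0)\ge\frac1{|X'|}\log\det(1+T'^*T')-\frac Cm .
\]
Together with Lemma \ref{singular} and \eqref{s1}--\eqref{s3} this gives
\[
\LL(A;X')\ge\log\Delta_H(A)-C/c-o(1),
\]
uniformly in $q$.
\end{proof}

\begin{corollary}\label{novikov}
Let $A$ be $\psi$-invertible. There are $n$ and $C$ such that $d_c(A)\le C/c$ for all multiples $c$ of $n$.
\end{corollary}

\begin{proof}
By Lemma \ref{verbal}(b) and the remark after \eqref{upper}, equivalent matrices have the same $d_c$. For a block triangular matrix, $d_c$ is at most the sum of its values on the diagonal blocks. By \eqref{restrict}, $d_{nc}(A)=\frac1nd_c(\res_{H_n}A)$, where $H_n$ is equipped with $\psi/n$. By Lemma \ref{fibre} we may take $A=1-Bt$. Now use induction on $\rho$, with Lemma \ref{normal} and Proposition \ref{primitive}.
\end{proof}

\section{Approximation in free groups}

\subsection{Solvable quotients}

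\begin{proof}[Proof of Theorem \ref{solv}]
We must show that $\LL(A;K_j)\to\log\Delta_F(A)$. The upper bound is \eqref{upper}. If $A$ is not full, then $\Delta_F(A)=0$ and we are done. So let $A$ be full, and take $i$ and $\psi$ from Theorem \ref{kielak}. By Lemma \ref{fibre}, $\Delta_F(A)>0$. Fix $\epsilon>0$.

For an even number $R$ put $K=\Phi_R^iF\le\Phi_2^iF$. Apply Corollary \ref{torus} successively to the groups $\Phi_R^aF$, $0\le a<i$, with all moduli equal to $R$. As basis take the indicator cochains of the edges outside a spanning tree, so that $\eta\le r/R$ each time. Since $i$ does not depend on $R$, we can fix $R$ so large that
\[
\LL(A;\Phi_q^{j+i+1}F)\ge\LL(A;\Phi_q^{j+1}K)-\epsilon\qquad\text{whenever }R\mid q .
\]

Let $\psi_1\colon K\to\Z$ be the epimorphism that is a positive multiple of $\psi|_K$. Extend it to a basis $\psi_1,\dots,\psi_b$ of $\operatorname{Hom}(K,\Z)$. Put $H=\bigcap_{a\ge2}\psi_a^{-1}(R'\Z)$ and equip it with the epimorphism $\psi_1$. By Corollary \ref{torus} we can fix $R'$ so large that, for all large $m$,
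\[
\LL(A;\Phi_q^{j+1}K)\ge\LL(A;\Phi_q^jH_m)-\epsilon\qquad\text{whenever }R'\mid q\text{ and }m\mid q .
\]

The matrix $\res_HA$ is $\psi_1$-invertible. By Corollary \ref{novikov} and \eqref{restrict} there is $c$ such that, for all large $j$,
\[
\LL(A;\Phi_q^jH_{cj})\ge\log\Delta_F(A)-\epsilon\qquad\text{whenever }6\mid q .
\]
For large $j$, the numbers $6$, $R$, $R'$ and $cj$ all divide $j!$. Hence $\liminf_j\LL(A;K_j)\ge\log\Delta_F(A)-3\epsilon$. This proves the first assertion. The convergence is uniform in $q_j$, since the sequence $(q_j)$ was arbitrary.

Free solvable groups are residually finite \cite{Gru}. So for fixed $j$ the groups $[\Phi_{k!}^jF,\Phi_{k!}^jF]$ decrease to $F^{(j+1)}$ as $k\to\infty$. When normal subgroups decrease to their intersection, the moments of $\nu_A$ converge, and $\Delta$ is upper semicontinuous as in \eqref{upper}. Therefore
\[
\log\Delta_{F/F^{(j+1)}}(A)\ge\limsup_k\LL(A;\Phi_{k!}^jF),\qquad
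\limsup_j\Delta_{F/F^{(j)}}(A)\le\Delta_F(A).
\]
The second assertion follows from the first.
\end{proof}

\begin{corollary}\label{rect}
With $K_j$ as in Theorem \ref{solv}, $\det_{F/[K_j,K_j]}A\to\det_FA$ for every matrix $A$ over $\C[F]$, of any shape.
\end{corollary}

\begin{proof}
Let $A$ have $n$ rows and rank $d$, and let $A^0$ be a full $d\times d$ submatrix. Let $X$ be the graph of $K_j$. Since $A$ factors through $\C[F]^d$, the matrix $\varrho_z(A)$ has rank at most $d|X|$. Its $d|X|$ largest singular values dominate those of $\varrho_z(A^0)$. Let $\nu_j$ and $\nu_j^0$ be the counting measures of these two lists, divided by $|X|$ and averaged over $z$. By Lemma \ref{moments}, $\nu_j^0\to\nu_{A^0}$ and $\nu_j\to\nu_A-(n-d)\delta_0=\nu_A|_{(0,\infty)}$ weakly. Theorem \ref{solv} and $\Delta_F(A^0)>0$ give
\[
\lim_{\delta\to0}\limsup_j\int\log^+(\delta/s)\,d\nu_j^0(s)=0 .
\]
By domination the same holds for $\nu_j$. So for large $j$ the measure $\nu_j$ has no atom at $0$, and $\log\det_{F/[K_j,K_j]}A=\int\log s\,d\nu_j\to\log\det_FA$.
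\end{proof}

\subsection{Finite quotients}

For part (c) we need a theorem of Dimitrov \cite{Dim}. It states that for a non-zero integer Laurent polynomial $P$ in $b$ variables,
\begin{equation}\label{dimitrov}
\lim_{q\to\infty}q^{-b}\sum_{\zeta^q=1,\ P(\zeta)\ne0}\log|P(\zeta)|=\Mah(P),
\end{equation}
where $\zeta$ runs over the $q$-torsion points of $\T^b$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $K_i=\Phi_{q_i}^iF$, so that $N_i=\Phi_{q_{i+1}}K_i$. Then $N_{i+1}\le K_{i+1}\le N_i$. The $N_i$ are characteristic in $F$, and they intersect trivially by Lemma \ref{verbal}(b). Restricting matrices to $F$, we may assume $G=F$.

The regular representation of $F/N_i$ is the sum of the $\Ind_{K_i}^F\chi$ over the characters $\chi$ of $K_i$ with $\chi^{q_{i+1}}=1$. So $\mu_{A_i}$ is the mean, over these $\chi$, of the eigenvalue counting measures of $(\Ind\chi)(A)$ divided by $|F:K_i|$. Let $\bar\mu_{A,i}$ be the corresponding mean over all characters of $K_i$.

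\emph{Choice of the $q_i$.} Let $\mathcal K_i$ be the compact set of matrices with at most $i$ rows and columns, supported on words of length at most $i$, with coefficients of modulus at most $i$. Suppose $q_i$ is chosen. We claim that for all sufficiently large $q_{i+1}$:
\begin{itemize}
\item[(i)] the Wasserstein distance between $\mu_{A_i}$ and $\bar\mu_{A,i}$ is at most $1/i$ for all square $A\in\mathcal K_i$;
\item[(ii)] $|\log\det_{F/N_i}A-\log\det_{F/[K_i,K_i]}A|\le1/i$ for the finitely many integral $A\in\mathcal K_i$.
\end{itemize}
This is the growth condition of the theorem. Claim (i) holds because the eigenvalue measure of $(\Ind\chi)(A)$ is uniformly continuous in $(A,\chi)$, as in the abelian case treated in \cite{Bos}.

For (ii), identify the character group of $K_i$ with $\T^b$. Let $P(\chi)$ be the lowest coefficient of the characteristic polynomial of $(\Ind\chi)(AA^*)$ that does not vanish identically. It is an integer Laurent polynomial. Where it is non-zero, $|P(\chi)|$ is the product $p(\chi)$ of the non-zero eigenvalues. The $q$-torsion points with $P(\chi)=0$ form a Galois invariant set of size $o(q^b)$. The product of the $p(\chi)$ over this set is a positive integer, and its factors are bounded. So these points contribute $o(q^b)$ to $\sum_\chi\log p(\chi)$, and (ii) follows from \eqref{dimitrov}.

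(a) The logarithmic potential of $\bar\mu_{A,i}$ at $\lambda$ is $\LL(A-\lambda;K_i)$. By Theorem \ref{solv} it converges to the potential of $\mu_A$ at every $\lambda$. The measures have uniformly bounded supports, so the potentials are bounded in $L^2_{\mathrm{loc}}$ and converge in $L^1_{\mathrm{loc}}$. Applying the Laplacian gives $\bar\mu_{A,i}\to\mu_A$ weakly. Since $A\in\mathcal K_i$ for large $i$, (i) proves (a).

(b) We may assume $\lambda=0$, and we use induction on the size $n$ of $A$. If $A$ is full, then $\Delta_F(A)>0$, so $\mu_A(\{0\})=0$. By (a) and the Portmanteau theorem, $\mu_{A_i}(\{0\})\to0$. Otherwise $A=PQ$, where $QP$ has size $d<n$. Then $\mu_{A_i}=\mu_{(QP)_i}+(n-d)\delta_0$. By (a) the Brown measures satisfy the same relation, and the induction hypothesis applies to $QP$.

(c) For integral $A$, combine (ii) with Corollary \ref{rect}. Clearing denominators multiplies each determinant by a fixed integer raised to the normalized rank, and these ranks converge by \cite{Lu1}.
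\end{proof}

\begin{remark}
The subgroup $F$ in Theorem \ref{main} may be chosen inside any given finite index subgroup of $G$. So every finite quotient of $G$ is dominated by the terms of a chain satisfying (a)--(c). Applying (c) to cellular differentials shows that along this chain the $L^2$-torsion of every finite free $G$-CW complex is the limit of the normalized $L^2$-torsions of its finite quotients. The theorem makes no assertion about other chains.
\end{remark}

\end{document}
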